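\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\var}{\mathbf{Var}}
\newcommand{\sd}{\mathbf{sd}}
\newcommand{\En}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\Dh}{\mathcal D_h}
\newcommand{\De}{\,\mathrm d}
\newcommand{\dirac}{\boldsymbol\delta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Semiflexible polymers: optimal spaces and exact rates]{Scaling limit of semiflexible polymers:\\ optimal spaces and exact rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
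We study the Gaussian interface on a domain of size $N$ in $\Z^d$ whose energy is a gradient term plus $\kappa(N)$ times a Laplacian term. Cipriani, Dan and Hazra found three scaling limits, according to the size of $\kappa/N^2$. We prove that, in every dimension and in each regime, the convergence holds in all Sobolev and H\"older spaces that carry the limit. On every bounded Lipschitz domain we then determine, up to constant factors, the Wasserstein distance to the limit in each of these spaces. For instance, if $\kappa\ll N^2$, the distance to the Gaussian free field in $H^s$ is of exact order $(\sqrt{1+\kappa}/N)^{\min\{1,\,1-d/2-s\}}$ for every $s<1-d/2$.
\end{abstract}
\maketitle

\section{\bf Introduction}

The semiflexible polymer, or membrane, on a finite set $\Lambda\subset\Z^d$ is the Gaussian field $(\varphi_x)_{x\in\Z^d}$ which vanishes outside $\Lambda$ and has density proportional to $\mathrm e^{-H(\varphi)}$, where
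\begin{equation}\label{eq:H}
H(\varphi)=\sum_{x\in\Z^d}\Big(\frac1{4d}|\nabla\varphi_x|^2+\frac\kappa2(\Delta\varphi_x)^2\Big).
\end{equation}
Here $\nabla\varphi_x=(\varphi_{x+e_i}-\varphi_x)_{i=1}^d$ and $\Delta\varphi_x=\frac1{2d}\sum_{y\sim x}(\varphi_y-\varphi_x)$. The parameter $\kappa\ge0$ is the bending rigidity. The first term alone gives the discrete Gaussian free field, and the second alone gives the membrane model.

Cipriani, Dan and Hazra \cite{CDH} took for $\Lambda$ a discretization of $ND$, with $D\subset\R^d$, and let $\kappa$ depend on $N$. Building on \cite{CDHmm,CDHmixed} and on the finite difference estimates of Thom\'ee \cite{Th}, they showed that the scaling limit is the Gaussian free field if $\kappa\ll N^2$, a mixed field if $\kappa\sim2dN^2$, and the continuum membrane model if $\kappa\gg N^2$. When the limit is continuous they obtain convergence in the uniform topology on the unit cube \cite[Theorem 2.1]{CDH}. Otherwise they assume that $D$ is smooth and obtain convergence in a Sobolev space of large negative order $-s$ \cite[Theorem 2.8]{CDH}. For example, they need $s>4$ for the planar free field and $s>6$ for the four-dimensional membrane, although both limits exist for every $s>0$. The sharp index is left open in \cite[Remark 2.9]{CDH}.

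The closest later work is that of De Nitti and Schweiger \cite{DS}. For pure powers of the Laplacian on Lipschitz domains they prove convergence of interpolated fields in the optimal range of Sobolev and H\"older spaces. Their limit theorems are qualitative and do not include the mixed energy \eqref{eq:H}. Hwang \cite{Hw} obtains asymptotics for the covariance of \eqref{eq:H} in the bulk of a planar box when $\kappa$ is a power of $N$. Sharp finite difference estimates for the Bilaplacian on a cube are proved in \cite{MSS}.

In this article we find the optimal spaces for \eqref{eq:H} and the exact speed of convergence in each of them. Let $D$ be a bounded Lipschitz domain in any dimension. The Wasserstein distance in $H^s(\R^d)$ between the interpolated field and its limit is bounded above and below by constant multiples of the following quantities.
\begin{itemize}
\item[(a)] If $\kappa\gg N^2$ and $s<2-d/2$: \quad $N^{-\min\{1,\,2-d/2-s\}}+N^2/\kappa$.
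\item[(b)] If $\kappa/(2dN^2)\to\rho\in(0,\infty)$ and $s<2-d/2$: \quad $N^{-\min\{1,\,2-d/2-s\}}+|\kappa/(2dN^2)-\rho|$.
\item[(c)] If $\kappa\ll N^2$ and $s<1-d/2$: \quad $(\sqrt{1+\kappa}/N)^{\min\{1,\,1-d/2-s\}}$.
\end{itemize}
For all other $s$ the limit does not belong to $H^s$. We also obtain the exact order in $L^p$-based spaces, in H\"older spaces and in the uniform norm. Convergence without a rate holds on much more general open sets.

The proof has three parts. First, we compare covariances by a variational argument which needs no smoothness of the boundary. Second, we construct a multiscale coupling of the two fields. The usual coupling of Gaussian fields with ordered covariances, in which one adds an independent field, only yields the square root of the covariance error. Ours loses nothing. Third, for the lower bounds, we show that the boundary layer produces a first order error on every Lipschitz domain.

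Several of the tools are borrowed. The regularity estimate is an instance of Savar\'e's translation method \cite{Sa}, which was applied to domain perturbations in \cite{SS}. A cut-off at the width of the boundary layer is used in \cite{CDH}, where it is credited to a referee. Spline interpolation of interface models appears in \cite{DS}. Mollifiers with vanishing moments and support in a cone are used as in \cite{Ry}. The operator equation behind our coupling is suggested by the linearized Wasserstein geometry of Gaussian measures; see \cite{BJL}.

\medskip
\noindent{\em Structure of the article.} Section~\ref{sec:results} contains the main theorems and the two analytic estimates on which they rest. Convergence is proved in Section~\ref{sec:conv} and the rates in Section~\ref{sec:rates}. The analytic estimates are proved in Sections~\ref{sec:approx} and~\ref{sec:layer}.

\medskip
\noindent{\em Notation.} All estimates are meant for $N$ sufficiently large. The constants $c,C>0$ do not depend on $N$, and $f\asymp g$ means $cg\le f\le Cg$. We write $\sd$ for the standard deviation and $\Delta_c$ for the continuum Laplacian. The norms of $L^2(\R^d)$ and $H^t(\R^d)$ are $\|\cdot\|$ and $\|\cdot\|_t$, and $(\cdot,\cdot)$ is the $L^2$ or duality pairing. Functions in $H^k_0(O)$ are extended by zero. The norm of the dual space $H^{-k}(O)$ is $\|\cdot\|_{-k,O}$, so that $\|g\|_{-k,O}\le\|g\|_{-k}$.

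\section{\bf Set-up and main results}\label{sec:results}

Let $d\ge1$, let $D\subset\R^d$ be a nonempty bounded open set, and put $h=1/N$. As in \cite{CDH}, $\Lambda_N$ is the set of $x\in\Z^d$ such that all lattice points within $\ell^1$ distance $2$ of $x$ lie in $N\overline D$. Let $\varphi$ be the field \eqref{eq:H} on $\Lambda_N$. We assume that
\[
\rho_N:=\frac{\kappa(N)}{2dN^2}\longrightarrow\rho\in[0,\infty].
\]
The rescaled field $\phi_N$ on $h\Z^d$, and some parameters attached to it, are defined as follows:
\[
\begin{array}{c|c|c|c|c}
 &\phi_N(x)&m&(a_N,b_N)&\delta\\ \hline
\rho=0&(2d)^{-1/2}N^{(d-2)/2}\varphi_{Nx}&1&(1,\rho_N)&h+\sqrt{\rho_N}\\
\rho>0&(2d)^{-1}\sqrt\kappa\,N^{(d-4)/2}\varphi_{Nx}&2&(1/\rho_N,1)&h
\end{array}
\]
These are the normalizations of \cite{CDH}. Set
\[
(a,b)=\lim_{N\to\infty}(a_N,b_N),\qquad L=-a\Delta_c+b\Delta_c^2,\qquad\eta=|a_N-a|,\qquad\gamma=m-\frac d2 .
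\]

Let $R_h=h\Lambda_N$, and let $\Dh$ be the space of functions on $h\Z^d$ vanishing outside $R_h$. Put $\square=[-\frac12,\frac12]^d$. For $v\in\Dh$ let $\bar v$ be the function equal to $v(x)$ on $x+h\square$. Define
\[
\partial_{h,i}u=h^{-1}\big(u(\cdot+he_i/2)-u(\cdot-he_i/2)\big),\qquad\nabla_h=(\partial_{h,i})_{i=1}^d,\qquad\Delta_h=\sum_i\partial_{h,i}^2,
\]
and
\[
\En_h(v)=a_N\|\nabla_h\bar v\|^2+b_N\|\Delta_h\bar v\|^2,\qquad\En(u)=a\|\nabla u\|^2+b\|\Delta_cu\|^2 .
\]
Then $\phi_N$ has density proportional to $\exp(-\frac12\En_h)$ on $\Dh$. We interpolate with the quadratic spline $B=\mathbf 1_\square*\mathbf 1_\square*\mathbf 1_\square$:
\[
I_hv=\sum_{x\in h\Z^d}v(x)B\Big(\frac{\cdot-x}h\Big),\qquad\Psi_N=I_h\phi_N .
\]
The limit $\Psi$ is the centered Gaussian distribution on $\R^d$ whose covariance is the inverse of $L$ on $H^m_0(D)$. It is the free field, the mixed field or the membrane model according as $\rho=0$, $0<\rho<\infty$ or $\rho=\infty$. Thus
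\begin{equation}\label{eq:var}
\var(\Psi_N,f)=\max_{v\in\Dh}\big[2(f,I_hv)-\En_h(v)\big],\qquad
\var(\Psi,f)=\max_{u\in H^m_0(D)}\big[2(f,u)-\En(u)\big].
\end{equation}

\subsection{Convergence in the optimal spaces}
Write $B^s_p$ for the Besov space $B^s_{p,p}(\R^d)$, where $s\in\R$ and $1\le p\le\infty$. In particular $B^s_2=H^s(\R^d)$, and $B^s_\infty$ is the H\"older--Zygmund space.

\begin{theorem}\label{thm:conv}
Suppose that every $u\in H^m(\R^d)$ supported in $\overline D$ belongs to $H^m_0(D)$. Let $1\le p\le\infty$.
\begin{enumerate}
\item If $s<\gamma$, then $\Psi_N$ converges in distribution to $\Psi$ in $B^s_p$.
\item If $s\ge\gamma$, then almost surely $\Psi\notin B^s_p$.
\end{enumerate}
The same holds for every bounded open set $D$ if $\Lambda_N$ is replaced by $\{x\in\Z^d:\dist(x,\R^d\setminus ND)>2\sqrt d\}$.
\end{theorem}

The hypothesis holds for all domains with continuous boundary \cite[Theorem 1.4.2.2]{Gr}. With the original $\Lambda_N$ some hypothesis is needed, because $\Lambda_N$ depends only on $\overline D$ and cannot detect a slit.

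\subsection{Exact rates}
For random elements of a Banach space $\mathcal X$ let
\[
W_{\mathcal X}(Y,Y')=\inf\big(\E\|Y-Y'\|_{\mathcal X}^2\big)^{1/2},
\]
where the infimum runs over all couplings. For $\sigma>0$ put
\[
r_N(\sigma,p)=\begin{cases}\eta+\delta+\delta^\sigma,&1\le p<\infty,\\ \eta+\delta+\delta^\sigma\sqrt{\log(1/\delta)},&p=\infty.\end{cases}
\]
The following is our main result.

\begin{theorem}\label{thm:rates}
Let $D$ be a bounded Lipschitz domain in $\R^d$, $d\ge1$, and let $\rho\in[0,\infty]$.
\begin{enumerate}
\item For all $s<\gamma$ and $1\le p\le\infty$,
\[
W_{B^s_p}(\Psi_N,\Psi)\asymp r_N(\gamma-s,p).
\]
\item If $\gamma>0$, then $W_{L^\infty}(\Psi_N,\Psi)\asymp r_N(\gamma,\infty)$.
\end{enumerate}
For each $N$, a single coupling gives all the upper bounds.
\end{theorem}

In \cite{CDH} the lattice field is embedded differently. When $\gamma>0$, it is replaced by its piecewise affine interpolation $\Psi_N^{\rm aff}$ on the standard triangulation of the lattice cubes. When $\gamma\le0$, it is viewed as the measure $\Psi_N^\circ=h^d\sum_x\phi_N(x)\dirac_x$. The space used there is $\mathcal H^{-s}_L(D)$, the dual of the completion of $C_c^\infty(D)$ in the spectral norm $\|L^{s/(2m)}f\|_{L^2(D)}$. Theorem~\ref{thm:rates} gives the exact rates for these fields as well.

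\begin{corollary}\label{cor}
Let $D$ be a bounded Lipschitz domain.
\begin{enumerate}
\item If $\gamma>0$, then $W_{L^\infty}(\Psi_N^{\rm aff},\Psi)\asymp r_N(\gamma,\infty)$.
\item If $d\ge2$ and $s>d/2$, then $W_{H^{-s}(\R^d)}(\Psi_N^\circ,\Psi)\asymp\delta+\eta$. If $D$ is smooth, the same holds in $\mathcal H^{-s}_L(D)$.
\end{enumerate}
\end{corollary}

The range in (2) is optimal, since a nonzero finite combination of point masses is not in $H^{-d/2}(\R^d)$.

\subsection{Main ingredients in the proofs}\label{sec:ingr}
Let $D$ be a bounded Lipschitz domain. We use the following standard geometry; see \cite[Lemma 1.5.1.9]{Gr} and \cite{HMT}. There is a smooth compactly supported vector field which is uniformly transversal to $\partial D$ and points inwards. Let $\Phi_t$ be its flow. For small $t_0$, the map $(z,t)\mapsto\Phi_t(z)$ is bi-Lipschitz from $\partial D\times(-t_0,t_0)$ onto a neighborhood of $\partial D$, and $\Phi_t(z)\in D$ exactly when $t>0$. The domains $D_t=\Phi_t(D)$, $|t|<t_0$, are Lipschitz with common coordinate cylinders and a common Lipschitz constant.

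Fix $K$ so large that $\Omega:=D_{-Kh}$ contains the $10\sqrt d\,h$-neighborhood of $D$. Then $I_h\Dh\subset H^2_0(\Omega)$. Put
\[
\Sigma_\ell=\{x\in\Omega:\dist(x,\partial\Omega)<\ell\}.
\]
Fix $K_1\ge1$ such that $\Omega\setminus\Sigma_{K_1h}$ lies in $D$, at distance at least $10\sqrt d\,h$ from $\partial D$. There are finitely many $\zeta_i\in C_c^\infty(\R^d)$ and truncated open convex cones $\Gamma_i$ with vertex $0$, all independent of $h$, such that $\sum_i\zeta_i=1$ near $\overline\Omega$ and
\begin{equation}\label{eq:cone}
x+y\in\Omega\setminus\Sigma_{c|y|}\qquad\text{for }x\in\overline\Omega\cap\supp\zeta_i,\quad y\in\Gamma_i .
\end{equation}

We compare both $\Psi_N$ and $\Psi$ with the continuum field on $\Omega$. Let $G:H^{-m}(\Omega)\to H^m_0(\Omega)$ be the inverse of $L$. For $Y\in\{\Psi_N,\Psi\}$ define the quadratic form
\[
q_Y(g)=(g,Gg)-\var(Y,g),\qquad g\in H^{-m}(\Omega).
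\]
In the next two theorems the lattice field is defined by $\En_h$ with $a_N=a$. When $m=2$, the value $a=0$ is allowed.

\begin{theorem}\label{thm:approx}
Assume $a_N=a$, and let $q=q_Y$ with $Y\in\{\Psi_N,\Psi\}$. Then $0\le q(g)\le(g,Gg)$, and the following estimates hold.
\begin{enumerate}
\item If $w\in H^{m+1}(\R^d)$ is supported in $\Omega\setminus\Sigma_{K_1h}$, then $q(Lw)\le C\delta^2\|w\|_{m+1}^2$.
\item If $g\in H^{1-m}(\Omega)$, then $q(g)\le C\delta\,\|g\|_{1-m,\Omega}\|g\|_{-m,\Omega}$.
\item If $g\in H^{1-m}(\R^d)$ is supported in $\Omega\setminus\Sigma_\ell$, then $q(g)\le C\delta\ell^{-1}\|g\|_{-m}^2+C\delta^2\|g\|_{1-m}^2$.
\end{enumerate}
For $Y=\Psi$ one may replace $\delta$ by $h$. When $m=2$, the constants are uniform for $a$ in bounded subsets of $[0,\infty)$.
\end{theorem}

\begin{theorem}\label{thm:layer}
Assume $a_N=a$. For every nonnegative $f\in C_c^\infty(D)$, $f\not\equiv0$, there is $c>0$ such that
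\[
\var(\Psi,f)-\var(\Psi_N,f)\ge c\delta .
\]
\end{theorem}

Consequently the discrete and continuum solution operators differ by exactly the order $\delta$ in the operator norm of $L^2$. The corresponding error bound in \cite[Theorem 2.10]{CDH} is of order $\delta^{1/2}$, for solutions in $C^4(\overline D)$ or $C^5(\overline D)$.

\subsection{Open problems and discussions}
\begin{enumerate}
\item We do not identify the leading constants in Theorem~\ref{thm:rates}. The term of order $h$ involves the position of the lattice relative to $\partial D$, and its lower bound uses the specific definition of $\Lambda_N$.
\item We obtain no rate for domains that are not Lipschitz. It would be interesting to express the rate through the modulus of continuity of the boundary.
\end{enumerate}

\section{\bf Proof of Theorem~\ref{thm:conv}}\label{sec:conv}

\subsection{The interpolation}
Let $\pi_i$ be the uniform probability measure on the segment $[-h/2,h/2]e_i$. For a multi-index $\alpha$ put $\pi^\alpha=\pi_1^{*\alpha_1}*\dots*\pi_d^{*\alpha_d}$, and let $\mathbf 2=(2,\dots,2)$. Let $J_hw(x)$ be the mean of $w$ over $x+h\square$, for $x\in h\Z^d$. Let $E_\alpha$ be the orthogonal projection of $L^2(\R^d)$ onto the functions that are constant on each cube $x+h\alpha/2+h\square$, $x\in h\Z^d$. Finally put $\En_N(u)=a_N\|\nabla u\|^2+b_N\|\Delta_cu\|^2$.

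\begin{lemma}\label{lem:spline}
Let $v$ be a finitely supported grid function and let $w\in H^2(\R^d)$ have compact support. For $|\alpha|\le2$,
\begin{equation}\label{eq:spline}
\partial^\alpha I_hv=\pi^{\mathbf 2-\alpha}*\partial_h^\alpha\bar v,\qquad
\partial_h^\alpha\overline{J_hw}=E_\alpha(\pi^\alpha*\partial^\alpha w).
\end{equation}
Consequently $\En_N(I_hv)\le\En_h(v)$ and $\En_h(J_hw)\le\En_N(w)$.
\end{lemma}

\begin{proof}
We have $I_hv=\pi^{\mathbf 2}*\bar v$, $\partial_{h,i}u=\partial_i(\pi_i*u)$ and $\partial_h^\alpha E_0=E_\alpha\partial_h^\alpha$. This gives \eqref{eq:spline}. By Plancherel's theorem,
\[
\|\Delta_cu\|^2=\sum_{i,j}\|\partial_i\partial_ju\|^2,\qquad\|\Delta_h\bar v\|^2=\sum_{i,j}\|\partial_{h,i}\partial_{h,j}\bar v\|^2 .
\]
The inequalities follow because $E_\alpha$ and convolution with a probability measure are contractions of $L^2$.
\end{proof}

All our fields are supported in a fixed ball. Thus \eqref{eq:var}, Lemma~\ref{lem:spline} and Poincar\'e's inequality give
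\begin{equation}\label{eq:apriori}
\var(\Psi_N,f)+\var(\Psi,f)\le C\|f\|_{-m}^2,\qquad b_N\var(\Psi_N,f)\le C\|f\|_{-2}^2 .
\end{equation}

\subsection{Finite dimensional convergence}
Since the fields are centered Gaussian, it suffices to show that $\var(\Psi_N,f)\to\var(\Psi,f)$ for $f\in C_c^\infty(\R^d)$. If $w\in C_c^\infty(D)$, then $J_hw\in\Dh$ for small $h$ and $I_hJ_hw\to w$ uniformly. By \eqref{eq:var} and Lemma~\ref{lem:spline},
\[
\liminf_{N\to\infty}\var(\Psi_N,f)\ge2(f,w)-\En(w).
\]
The supremum of the right side over $w$ is $\var(\Psi,f)$.

Conversely, let $v_h$ be the discrete maximizer in \eqref{eq:var}. Then $\En_h(v_h)=\var(\Psi_N,f)\le C$, so $I_hv_h$ is bounded in $H^m(\R^d)$. Consider a subsequence converging weakly to some $u$. This limit is supported in $\overline D$, so $u\in H^m_0(D)$ by hypothesis. With the modified $\Lambda_N$ no hypothesis is needed, because then $I_hv_h\in H^m_0(D)$. By Lemma~\ref{lem:spline} and weak lower semicontinuity, along the subsequence,
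\[
\limsup\var(\Psi_N,f)\le2(f,u)-\En(u)\le\var(\Psi,f).
\]

\subsection{Tightness and sharpness}
Take a compactly supported orthogonal wavelet basis $(\psi_\lambda)$ of $L^2(\R^d)$, with sufficiently many derivatives and vanishing moments in terms of $d$ and $s$. A wavelet of level $|\lambda|=j\ge0$ is normalized as $\psi_\lambda=2^{jd}\psi(2^j(\cdot-x_\lambda))$, with $x_\lambda\in2^{-j}\Z^d$ and $\psi$ in a fixed finite family. The scaling functions are included in level $0$. By \cite[Chapter 6]{Me},
\[
\|F\|_{B^s_p}\asymp\big\|\big(2^{|\lambda|(s-d/p)}(F,\psi_\lambda)\big)_\lambda\big\|_{\ell^p}.
\]
Also $\|\psi_\lambda\|_t\le C2^{|\lambda|(t+d/2)}$ for $|t|\le2$.

Let $F$ be a centered Gaussian distribution supported in a fixed ball, and put $\tau_\lambda=\sd(F,\psi_\lambda)$. At most $C2^{jd}$ coefficients of level $j$ are nonzero. Minkowski's inequality for $p<\infty$, and a Gaussian union bound for $p=\infty$, give
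\begin{equation}\label{eq:gauss}
\big(\E\|F\|_{B^s_p}^2\big)^{1/2}\le
\begin{cases}
C\sum_j2^{js}\big(2^{-jd}\sum_{|\lambda|=j}\tau_\lambda^p\big)^{1/p},&p<\infty,\\[2pt]
C\sup_j\sqrt{1+j}\;2^{js}\max_{|\lambda|=j}\tau_\lambda,&p=\infty.
\end{cases}
\end{equation}
For $F=\Psi_N$ or $\Psi$ we have $\tau_\lambda\le C2^{-|\lambda|\gamma}$ by \eqref{eq:apriori}. Hence $\E\|F\|^2_{B^{s'}_p}\le C$ for $s<s'<\gamma$. Bounded subsets of $B^{s'}_p$ with supports in a fixed ball are relatively compact in $B^s_p$. This proves tightness, and part (1) follows.

Now let $\psi_\lambda\ne\psi_\mu$ be wavelets of level $j$ supported in $D$. Using multiples of $\psi_\lambda$ as competitors in \eqref{eq:var}, we find
\begin{equation}\label{eq:sdlow}
\sd(\Psi,\psi_\lambda)\ge c2^{-j\gamma},\qquad\sd(\Psi,\psi_\lambda-\psi_\mu)\ge c2^{-j\gamma}.
\end{equation}
For a family $\mathcal I$ of at least $c2^{jd}$ such wavelets put $|F|_{\mathcal I}=2^{j(s-d/p)}\|((F,\psi_\lambda))_{\lambda\in\mathcal I}\|_{\ell^p}$. Jensen's inequality for $p<\infty$, and Sudakov's minoration \cite[Chapter 3]{LT} for $p=\infty$, show that for large $j$
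\begin{equation}\label{eq:levellow}
\E|\Psi|_{\mathcal I}\ge c\,2^{-j(\gamma-s)}\omega_p(j),\qquad\omega_p(j):=\begin{cases}1,&p<\infty,\\ \sqrt j,&p=\infty.\end{cases}
\end{equation}
Taking all large levels together gives $\E\|\Psi\|_{B^s_p}=\infty$ for $s\ge\gamma$. By the Gaussian zero-one law and Fernique's theorem, the norm is almost surely infinite. This proves part (2).\qed

\section{\bf Proof of Theorem~\ref{thm:rates}}\label{sec:rates}

\subsection{The coupling}

\begin{lemma}\label{lem:coupling}
Let $\mathcal H$ be a separable Hilbert space with norm $|\cdot|$. Let $0\le Q\le I$, and let $T$ be a bounded operator with $T+T^*=Q$. There are jointly Gaussian centered linear processes $X,Y$ on $\mathcal H$ such that
\[
\var X(f)=|f|^2,\qquad\var Y(f)=|f|^2-\langle f,Qf\rangle,\qquad\sd\big(X(f)-Y(f)\big)\le2|Tf| .
\]
\end{lemma}

\begin{proof}
Since $|(I-Q)^{1/2}f|^2+|Tf|^2=|f-Tf|^2$, the map $((I-Q)^{1/2}f,Tf)\mapsto f-Tf$ is an isometry from a subspace of $\mathcal H\oplus\mathcal H$ into $\mathcal H$. Extend it to an isometry $V$ from $\mathcal H\oplus\mathcal H$ into a larger Hilbert space $\mathcal K\supset\mathcal H$. Let $\xi$ be an isonormal process on $\mathcal K$, and put
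\[
X(f)=\xi(f),\qquad Y(f)=\xi\big(V((I-Q)^{1/2}f,0)\big).
\]
Then $X(f)-Y(f)=\xi\big(Tf+V(0,Tf)\big)$.
\end{proof}

We first dispose of $\eta$, which can be nonzero only if $m=2$. The continuum energies on $D$ with parameters $a$ and $a_N$ agree up to a factor $1+O(\eta)$, and so do the variances. Apply Lemma~\ref{lem:coupling} with the field of larger covariance as $X$, the other as $Y$, and $T=Q/2$. We get $\sd(X-Y,f)\le C\eta\|f\|_{-2}$. By \eqref{eq:gauss}, the cost of this coupling is $O(\eta)$ in every $B^s_p$ with $s<\gamma$, and hence in $L^\infty$ if $\gamma>0$. Couplings can be glued along a common marginal, so for the upper bounds we may assume $a_N=a$.

Let $\mathcal H=H^{-m}(\Omega)$ with $|g|^2=(g,Gg)\asymp\|g\|^2_{-m,\Omega}$. Its isonormal process $X$ is the continuum field on $\Omega$. Let $Y$ be $\Psi_N$ or $\Psi$, and write $q(g)=q_Y(g)=\langle g,Qg\rangle$. By gluing again, it suffices to couple $X$ and $Y$. We now choose $T$.

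Fix $M=d+6$. Choose $\chi_i\in C_c^\infty(\Gamma_i)$ with integral $1$ and with vanishing moments of orders $1,\dots,M$. For $k\ge0$ put $\chi_{i,k}=2^{kd}\chi_i(2^k\cdot)$ and
\[
P_k'v=\sum_i\chi_{i,k}*(\zeta_iv),\qquad v\in H^m_0(\Omega).
\]
By \eqref{eq:cone}, $P_k'v$ is supported in $\Omega\setminus\Sigma_{c2^{-k}}$. Moreover $\|P_k'v\|_m\le C\min\{\|v\|_m,2^k\|v\|_{m-1}\}$. The transpose $P_k$ of $P_k'$ therefore acts on $\mathcal H$ and satisfies
\[
\|P_kg\|_{-m,\Omega}\le C|g|,\qquad\|P_kg\|_{1-m,\Omega}\le C2^k|g| .
\]
By Theorem~\ref{thm:approx}(2), $q(P_kg)\le C\delta2^k|g|^2$.

Choose $n$ with $2^{-n}\le\delta<2^{1-n}$. Put $S_{-1}=0$, $S_k=P_k$ for $0\le k<n$, and $S_n=I$. Then the operator norm of $Q^{1/2}S_k$ is at most $C(\delta2^k)^{1/2}$ for every $k\le n$. Define
\[
T=\frac12\sum_{k=0}^n(S_k+S_{k-1})^*Q(S_k-S_{k-1}),
\]
with adjoints taken in $\mathcal H$. Then $T+T^*=\sum_k(S_k^*QS_k-S_{k-1}^*QS_{k-1})=Q$. Lemma~\ref{lem:coupling} gives a coupling, not depending on $s$ or $p$, in which
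\begin{equation}\label{eq:master}
\sd(X-Y,f)\le C\sum_{k=0}^n(\delta2^k)^{1/2}q(f_k)^{1/2},\qquad f_k=(S_k-S_{k-1})f .
\end{equation}

For $f\in H^{-m}(\R^d)$ we represent $f_k$ by the distribution $\sum_i\zeta_i\,(\nu_{i,k}*f)$ on $\R^d$. Here $\nu_{i,k}$ is the reflection of $\chi_{i,k}-\chi_{i,k-1}$, where $\chi_{i,-1}$ is read as $0$ and $\chi_{i,n}$ as $\dirac_0$. Thus $f_k$ is supported within distance $C2^{-k}$ of $\supp f$. With $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, the moment conditions give
\begin{equation}\label{eq:mult}
|\hat\nu_{i,k}(\xi)|\le C\min\{2^{-k}\langle\xi\rangle,2^k\langle\xi\rangle^{-1}\}^M\quad(k<n),\qquad
|\hat\nu_{i,n}(\xi)|\le C\min\{2^{-n}\langle\xi\rangle,1\}^M .
\end{equation}

\subsection{Upper bounds}
Put $r(x)=\dist(x,\R^d\setminus\Omega)$ and $\tau_\lambda=\sd(X-Y,\psi_\lambda)$.

\begin{lemma}\label{lem:tau}
Let $|\lambda|=j$. Then $\tau_\lambda\le C2^{-j\gamma}$. If $j\le n$, then
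\begin{equation}\label{eq:tau}
\tau_\lambda\le C\delta\,2^{j(1-\gamma)}\Big[\big(1+2^jr(x_\lambda)\big)^{-1/2}+(\delta2^j)^{1/2}\Big].
\end{equation}
\end{lemma}

\begin{proof}
The first bound holds for $X$ and $Y$ separately. Let $j\le n$ and $f=\psi_\lambda$. The transform $\hat f$ obeys the first bound in \eqref{eq:mult} with $j$ in place of $k$. Summing over dyadic frequency shells, and using $M\ge|t-\gamma|+4$, we obtain
\begin{equation}\label{eq:fk}
\|f_k\|_{t-m}\le C2^{j(t-\gamma)}2^{-3|j-k|},\qquad t\in\{0,1\},\quad0\le k\le n .
\end{equation}
By Theorem~\ref{thm:approx}(2), the $k$th term of \eqref{eq:master} is at most $C\delta2^{j(1-\gamma)}2^{-2|j-k|}$. This proves \eqref{eq:tau} when $R:=2^jr(x_\lambda)$ is below any fixed constant.

Let $R$ be large. The terms with $|j-k|\ge\frac12\log_2R$ contribute at most $C\delta2^{j(1-\gamma)}/R$. For the other terms, $f_k$ is supported within distance $C2^{-j}R^{1/2}\le r(x_\lambda)/2$ of $x_\lambda$. We use Theorem~\ref{thm:approx}(3) with $\ell=r(x_\lambda)/2$, together with \eqref{eq:fk}. The $k$th term is then at most
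\[
C\delta2^{j(1-\gamma)}\big[R^{-1/2}+(\delta2^j)^{1/2}\big]2^{-2|j-k|}.
\]
Summing over $k$ completes the proof.
\end{proof}

Let $\sigma=\gamma-s>0$.

\smallskip
{\bf Case 1: $p<\infty$.} Among the wavelets of level $j$ whose supports meet $\Omega$, at most $C2^{jd-j/2}$ have $r(x_\lambda)\le2^{-j/2}$. Hence \eqref{eq:gauss} and Lemma~\ref{lem:tau} give
\[
\big(\E\|X-Y\|_{B^s_p}^2\big)^{1/2}\le C\sum_{j\le n}\delta2^{j(1-\sigma)}\big[2^{-j/(4p)}+(\delta2^j)^{1/2}\big]+C\sum_{j>n}2^{-j\sigma}.
\]
For $j\le n$ we have $\delta2^{j(1-\sigma)}\le C(\delta+\delta^\sigma)$, and the brackets have a bounded sum. The right side is therefore at most $C(\delta+\delta^\sigma)$. In particular no logarithm appears at $\sigma=1$.

\smallskip
{\bf Case 2: $p=\infty$.} Lemma~\ref{lem:tau} implies $\tau_\lambda\le C2^{-j\gamma}\min\{1,\delta2^j\}$ at level $j$. By \eqref{eq:gauss}, the cost is at most
\[
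C\sup_j\sqrt{1+j}\;2^{-j\sigma}\min\{1,\delta2^j\}\le C\big(\delta+\delta^\sigma\sqrt{\log(1/\delta)}\big).
\]

\smallskip
{\bf Case 3: the uniform norm.} Here $\gamma\in\{\frac12,1,\frac32\}$. For $\gamma\ne1$ we use $\|F\|_{L^\infty}\le C\sum_j\max_{|\lambda|=j}|(F,\psi_\lambda)|$. The cost is at most
\[
C\sum_j\sqrt{1+j}\;2^{-j\gamma}\min\{1,\delta2^j\}\le C\big(\delta+\delta^\gamma\sqrt{\log(1/\delta)}\big).
\]

If $\gamma=1$, then $m=d=2$, and we apply \eqref{eq:master} to $f=\dirac_x$. By \eqref{eq:mult}, $\|f_k\|_{-2}\le C2^{-k}$ for $k\le n$ and $\|f_k\|_{-1}\le C$ for $k<n$. So each term of \eqref{eq:master} is $O(\delta)$: use Theorem~\ref{thm:approx}(2) for $k<n$, and $q(f_n)\le|f_n|^2$ for $k=n$. For $k<n$ we can say more. If $2^kr(x)<c$, then $f_k=0$ in $\mathcal H$, by the support property of the operators $P'_k$. If $2^kr(x)>C$, then Theorem~\ref{thm:approx}(3) bounds the term by
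\[
C\delta\big[(2^kr(x))^{-1/2}+(\delta2^k)^{1/2}\big].
\]
Only boundedly many $k$ are in neither range. Hence $\sd(X(x)-Y(x))\le C\delta$, uniformly in $x$.

The maximum of $|X-Y|$ over a $\delta^2$-net of $\Omega$ with $O(\delta^{-4})$ points is therefore $O(\delta\sqrt{\log(1/\delta)})$ in mean square. By Case 2 the $\frac12$-H\"older norm of $X-Y$ is bounded in mean square. Passing from the net to $\Omega$ thus costs $O(\delta)$. This completes the upper bounds.

\subsection{Lower bounds}\label{sec:lower}
We return to general $a_N$. Write $W=W_{B^s_p}(\Psi_N,\Psi)$ and $\sigma=\gamma-s$. Since $L^\infty$ embeds in $B^0_\infty$, the uniform norm needs no separate argument.

\smallskip
{\bf Step 1: small scales.} Let $A$ be a large constant, and choose $j$ with $A\le\delta2^j<2A$.

Suppose that $\delta\le2h$. Let $\mathcal I$ consist of the wavelets of level $j$ that are supported in $D$ and in a single cube $x+h\square$, $x\in h\Z^d$. For $A$ large there are at least $c2^{jd}$ of them. On each such cube $\Psi_N$ is a polynomial of degree at most $2d$, so $|\Psi_N|_{\mathcal I}=0$.

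Suppose that $\delta>2h$. Then $m=1$ and $b_N\ge\delta^2/4$. Let $\mathcal I$ consist of all wavelets of level $j$ supported in $D$. The second bound in \eqref{eq:apriori} gives $\sd(\Psi_N,\psi_\lambda)\le CA^{-1}2^{-j\gamma}$. Hence $\E|\Psi_N|_{\mathcal I}\le CA^{-1}2^{-j\sigma}\omega_p(j)$.

In both cases, for a fixed large $A$, \eqref{eq:levellow} yields
\begin{equation}\label{eq:low1}
W\ge c\big(\E|\Psi|_{\mathcal I}-\E|\Psi_N|_{\mathcal I}\big)\ge c\,\delta^\sigma\omega_p(j),\qquad j\asymp\log(1/\delta).
\end{equation}

\smallskip
{\bf Step 2: large scales.} For fixed $f\in C_c^\infty(D)$, the boundedness of the variances gives
\[
W\ge c\,|\sd(\Psi_N,f)-\sd(\Psi,f)|\ge c\,|\var(\Psi_N,f)-\var(\Psi,f)| .
\]
Replacing $a_N$ by $a$ changes $\En_h$ by a factor $1+O(\eta)$, by the discrete Poincar\'e inequality. Theorem~\ref{thm:layer} therefore implies
\begin{equation}\label{eq:low2}
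W\ge c\delta-C\eta .
\end{equation}

Let $m=2$. Fix a nonzero $w\in C_c^\infty(D)$ and take $f=Lw$, so that $\var(\Psi,f)=\En(w)$. Let $L',G',q'$ be $L,G,q_{\Psi_N}$ with $a_N$ in place of $a$. Then $f=L'w+(a_N-a)\Delta_cw$, and
\[
(f,G'f)=\En(w)-(a_N-a)\|\nabla w\|^2+O(\eta^2).
\]
By Theorem~\ref{thm:approx}(1), $q'(f)\le C(h^2+\eta^2)$. Since $\var(\Psi_N,f)=(f,G'f)-q'(f)$ and $\eta\to0$, we get
\begin{equation}\label{eq:low3}
W\ge c\eta-C\delta^2 .
\end{equation}
This is trivially true for $m=1$ as well. Adding a small multiple of \eqref{eq:low2} to \eqref{eq:low3} gives $W\ge c(\delta+\eta)$. Together with \eqref{eq:low1}, this proves Theorem~\ref{thm:rates}.\qed

\subsection{Proof of Corollary~\ref{cor}}
Both $\Psi_N$ and $\Psi_N^{\rm aff}$ are convolutions of $\Psi_N^\circ$ with even probability densities supported in a ball of radius $Ch$. Hence, for a fixed $f\in C_c^\infty(D)$, the pairings of the three fields with $f$ differ by $O(h^2)$ in mean square. Step 2 above thus gives the lower bound $c(\delta+\eta)$ in all the cases of the corollary.

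(1) Both interpolations are local and reproduce affine functions, so
\[
\|\Psi_N^{\rm aff}-\Psi_N\|_{L^\infty}\le Ch^m\max_{|\alpha|=m}\|\partial_h^\alpha\bar\phi_N\|_{L^\infty}.
\]
The maximum involves $O(h^{-d})$ Gaussian variables. Each has variance at most $h^{-d}$, because $h^d|\partial^\alpha_h\bar v|^2\le\En_h(v)$ almost everywhere. The difference is therefore $O(h^\gamma\sqrt{\log(1/h)})$ in mean square. This gives the upper bound. It also transfers the lower bound of Theorem~\ref{thm:rates} when $\delta/h$ exceeds a large constant. When $\delta/h$ is bounded, Step 1 applies with wavelets supported in a single simplex.

(2) Let $|\xi|_h=\dist(\xi,2\pi h^{-1}\Z^d)$. Summation by parts and the discrete Poincar\'e inequality give
\[
(1+|\xi|_h)\Big|h^d\sum_xv(x)\mathrm e^{-i\xi\cdot x}\Big|\le C\En_h(v)^{1/2},\qquad v\in\Dh .
\]
Thus $\E|\widehat{\Psi_N^\circ}(\xi)|^2\le C(1+|\xi|_h)^{-2}$. As $\widehat{\Psi_N}(\xi)=\hat B(h\xi)\widehat{\Psi_N^\circ}(\xi)$, it follows that
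\[
\E\|\Psi_N^\circ-\Psi_N\|_{-s}^2\le C\int_{\R^d}\frac{\min\{1,h|\xi|\}^4}{\langle\xi\rangle^{2s}(1+|\xi|_h)^2}\De\xi\le Ch^2+Ch^{2s+2-d}\log(1/h)\le Ch^2 .
\]
The two terms come from the period cell centered at $0$ and from the remaining cells. Since $\gamma+s>1$, Theorem~\ref{thm:rates} gives the upper bound in $H^{-s}(\R^d)$.

Let $D$ be smooth, and choose $s'\in(d/2,s)$ with $s'-\frac12\notin\Z$. For $f\in C_c^\infty(D)$ we have
\[
\|f\|_{s'}\le C\|f\|_{H^{s'}(D)}\le C\|L^{s/(2m)}f\|_{L^2(D)}.
\]
The first inequality is \cite[Chapter 1, Theorem 11.4]{LM}. The second follows from elliptic regularity for integer powers of $L$ and interpolation. So $H^{-s'}(\R^d)$ maps continuously into $\mathcal H^{-s}_L(D)$, and the upper bound follows.\qed

\section{\bf Proof of Theorem~\ref{thm:approx}}\label{sec:approx}

\subsection{Estimates near the boundary}
For $0<\ell\le\operatorname{diam}\Omega$ choose $\theta_\ell\in C_c^\infty(\Omega)$ with $\theta_\ell=0$ on $\Sigma_{\ell/4}$, $\theta_\ell=1$ on $\Omega\setminus\Sigma_{\ell/2}$ and $|\nabla^j\theta_\ell|\le C_j\ell^{-j}$. Poincar\'e's inequality along vertical segments in the Lipschitz charts gives
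\begin{equation}\label{eq:poinc}
\|u\|_{L^2(\Sigma_\ell)}\le C\ell\|\nabla u\|_{L^2(\Sigma_{C\ell})},\qquad u\in H^1_0(\Omega).
\end{equation}
By the Leibniz rule it follows that
\begin{equation}\label{eq:cut}
\|(1-\theta_\ell)u\|_m\le C\|\nabla^mu\|_{L^2(\Sigma_{C\ell})},\qquad u\in H^m_0(\Omega).
\end{equation}
The next lemma, proved by the method of \cite{Sa}, is the only boundary regularity needed for the upper bounds.

\begin{lemma}\label{lem:reg}
Let $g\in H^{1-m}(\Omega)$, $u=Gg$ and $\mathcal N=\|g\|_{1-m,\Omega}\|g\|_{-m,\Omega}$. For all $y\in\R^d$ and $\ell>0$,
\[
\|u(\cdot+y)-u\|_m^2\le C|y|\mathcal N,\qquad\|\nabla^mu\|_{L^2(\Sigma_\ell)}^2\le C\ell\mathcal N .
\]
The same holds with $D$ in place of $\Omega$.
\end{lemma}

\begin{proof}
Since $\|u\|_m^2\le C\mathcal N$, we may assume that $|y|$ and $\ell$ are small. It is enough to prove the bounds for $w=\zeta_iu$. In $\Omega$ we have $Lw=\zeta_ig+[L,\zeta_i]u$, and the commutator has order $2m-1$. Hence $\|Lw\|_{1-m,\Omega}\le C\|g\|_{1-m,\Omega}$.

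Let $y\in\Gamma_i$. By \eqref{eq:cone}, the translate $w_y=w(\cdot-y)$ belongs to $H^m_0(\Omega)$. It has the same energy as $w$. Therefore
\[
c\|w-w_y\|_m^2\le\En(w-w_y)=2(Lw,w-w_y)\le C\|g\|_{1-m,\Omega}\,|y|\,\|w\|_m\le C|y|\mathcal N .
\]
Every small vector is the difference of two vectors of $\Gamma_i$ of comparable length, which gives the first bound. The second follows because $w_y$ vanishes on $\Sigma_{c|y|}$. The proof for $D$ is identical.
\end{proof}

\subsection{Errors in the Dirichlet problem}
For $u=Gg$, completing the square in \eqref{eq:var} gives
\begin{equation}\label{eq:q}
q_{\Psi_N}(g)=\min_{v\in\Dh}\big[\En(u-I_hv)+\En_h(v)-\En(I_hv)\big],\qquad q_\Psi(g)=\min_{V\in H^m_0(D)}\En(u-V).
\end{equation}
Since $a_N=a$ and $b_N\ge b$, Lemma~\ref{lem:spline} shows that $q\ge0$. Thus $q^{1/2}$ is a seminorm, and $q(Lu)\le\En(u)$ for $u\in H^m_0(\Omega)$. When $Y=\Psi$, one may read $h$ for $\delta$ in what follows.

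\begin{proof}[Proof of (1)]
We have $w\in H^m_0(D)$, so $q_\Psi(Lw)=0$. For $\Psi_N$ take $v=J_hw\in\Dh$ in \eqref{eq:q}. Writing $\En(\cdot,\cdot)$ for the bilinear form of $\En$, we get from Lemma~\ref{lem:spline}
\[
q_{\Psi_N}(Lw)\le2\En(w,w-I_hv)+(b_N-b)\|\Delta_cw\|^2 .
\]
Here $b_N-b\le\delta^2$. The first term is a nonnegative combination of the quantities $(\partial^\alpha w,\partial^\alpha w-\partial^\alpha I_hv)$ with $1\le|\alpha|\le m$. Put $z=\partial^\alpha w$, $z_1=\pi^{\mathbf 2-\alpha}*z$ and $z_2=\pi^\alpha*z$. By \eqref{eq:spline}, the corresponding quantity equals
\[
\|z\|^2-(z_1,E_\alpha z_2)=(z,z-\pi^{\mathbf 2}*z)+(z_1-E_\alpha z_1,\,z_2-E_\alpha z_2).
\]
Both terms are at most $Ch^2\|\nabla z\|^2$. For the first, use $|1-\widehat{\pi^{\mathbf 2}}(\xi)|\le Ch^2|\xi|^2$. For the second, use Poincar\'e's inequality on each cube.
\end{proof}

\begin{proof}[Proof of (2)]
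Let $u=Gg$ and $u'=\theta_{8K_1\delta}u$. By \eqref{eq:cut} and Lemma~\ref{lem:reg},
\[
\|u-u'\|_m^2+\sup_{|y|\le\delta}\|u'(\cdot+y)-u'\|_m^2\le C\delta\mathcal N .
\]
Let $w$ be the convolution of $u'$ with a standard mollifier of radius $\delta$. It is supported in $\Omega\setminus\Sigma_{K_1h}$. Since the gradient of the mollifier has integral zero, the last display gives
\[
\|u-w\|_m^2+\delta^2\|w\|_{m+1}^2\le C\delta\mathcal N .
\]
By part (1), $q(g)\le2\En(u-w)+2q(Lw)\le C\delta\mathcal N$.
\end{proof}

\begin{proof}[Proof of (3)]
If $\ell\le4K_1\delta$, the claim follows from $q(g)\le(g,Gg)$. Otherwise let $u=Gg$, $w=\theta_\ell u$ and $e=[L,\theta_\ell]u$. Then $Lw=g+e$ on $\R^d$. By \eqref{eq:cut}, $\|w\|_m+\|e\|_{-m,\Omega}\le C\|u\|_m$. We claim that
\begin{equation}\label{eq:comm}
|(e,V)|\le C\ell^{-1}\|u\|_m\big(\|V\|_{m-1}+\ell^{1-m}\|V\|_{L^2(\Sigma_\ell)}\big),\qquad V\in H^{m-1}(\R^d).
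\end{equation}
Indeed, $e$ is a sum of terms $\nabla^i\theta_\ell\,\nabla^ku$ with $i\ge1$ and $i+k\le2m$, all supported in $\Sigma_\ell$. If $k\le m$, such a term has $L^2$ norm at most $C\ell^{-m}\|u\|_m$, by \eqref{eq:poinc}. The only other case is $m=2$, $i=1$, $k=3$, where one integration by parts gives \eqref{eq:comm}.

From \eqref{eq:comm} and \eqref{eq:poinc} we get $\|e\|_{1-m,\Omega}\le C\ell^{-1}\|u\|_m$. Part (2) then gives $q(e)\le C\delta\ell^{-1}\|u\|_m^2$.

Next we estimate $\|w\|_{m+1}$. The frequencies $|\xi|\le1/\ell$ contribute at most $C\ell^{-1}\|w\|_m$. If $\hat V$ is supported in $\{|\xi|\ge1/\ell\}$, then $\ell^{1-m}\|V\|\le\|V\|_{m-1}$. So by \eqref{eq:comm}, the part of $e$ with frequencies $|\xi|\ge1/\ell$ has $H^{1-m}(\R^d)$ norm at most $C\ell^{-1}\|u\|_m$. Since the symbol of $L$ is at least $|\xi|^{2m}$, we conclude that
\[
\|w\|_{m+1}\le C\|g\|_{1-m}+C\ell^{-1}\|u\|_m .
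\]
Finally $q(g)\le2q(Lw)+2q(e)$. Part (1), $\delta\le\ell$ and $\|u\|_m\le C\|g\|_{-m}$ complete the proof.
\end{proof}

\section{\bf Proof of Theorem~\ref{thm:layer}}\label{sec:layer}

Two boundary layers are present. When $m=1$, the bending term forces the gradient to vanish at the boundary, and this affects a layer of width $\sqrt{\rho_N}$. In every regime the lattice also loses a layer of width of order $h$.

\subsection{The layer caused by the bending term}
Let $m=1$ and $\eps=\sqrt{\rho_N}>0$. Let $v$ be the minimizer for $g=f$ in \eqref{eq:q}, and put $U=I_hv$. By Lemma~\ref{lem:spline}, and by \eqref{eq:poinc} applied to $\nabla U$,
\[
q_{\Psi_N}(f)\ge\|\nabla(Gf-U)\|^2+\eps^2\|\nabla^2U\|^2\ge c\|\nabla Gf\|^2_{L^2(\Sigma_\eps)} .
\]
On the other hand,
\[
0<\int f=(\nabla Gf,\nabla\theta_\eps)\le C\eps^{-1/2}\|\nabla Gf\|_{L^2(\Sigma_\eps)} .
\]
Thus $q_{\Psi_N}(f)\ge c\eps$, while $q_\Psi(f)\le Ch$ by Theorem~\ref{thm:approx}. This proves the theorem when $\eps\ge Ah$, for a large constant $A$.

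In all remaining cases $\delta\asymp h$. Decreasing $b_N$ to $b$ can only increase $\var(\Psi_N,f)$. From now on we therefore assume $(a_N,b_N)=(a,b)$ and $\delta=h$.

\subsection{Boundary values of the continuum solution}
Let $\A=\nabla$ if $m=1$, and $\A=(\sqrt a\,\nabla,\Delta_c)$ if $m=2$. Let $\A_h$ be its discrete counterpart, so that $\En(u)=\|\A u\|^2$ and $\En_h(v)=\|\A_h\bar v\|^2$. Let $u\in H^m_0(D)$ solve $Lu=f$, and put $F=\A u$. Then $\var(\Psi,f)=\|F\|^2$.

We use the following theorem of Dahlberg \cite{Da77,Da79,Da80}; see also \cite[Section 5]{JK}. Let $Z$ be harmonic in a bounded Lipschitz domain $O$, and let $Z^*$ be its nontangential maximal function, with any fixed large aperture. If $Z^*\in L^2(\partial O)$, then $Z$ has a nontangential limit $Z_0$ almost everywhere on $\partial O$, and
\begin{equation}\label{eq:dahl}
\|Z^*\|_{L^2(\partial O)}^2+\int_O\dist(x,\partial O)|\nabla Z|^2\De x\le C\|Z_0\|^2_{L^2(\partial O)} .
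\end{equation}
The constant depends only on the aperture and the Lipschitz character of $O$. For $d=1$, where the surface measure $S$ is the counting measure, the statement is trivial.

\begin{lemma}\label{lem:flux}
In $D$ we have $F=Z+F^\circ$, where the components of $Z$ are harmonic and those of $F^\circ$ are in $H^1_0(D)$. There is a nonzero $Z_0\in L^2(\partial D)$ such that, as $t\downarrow0$,
\begin{equation}\label{eq:flux}
\|\nabla F\|_{L^2(D_t)}=o(t^{-1/2}),\qquad\int_{\partial D}\sup_{0<t'<t}|Z(\Phi_{t'}z)-Z_0(z)|^2\De S(z)\to0 .
\end{equation}
\end{lemma}

\begin{proof}
The equation $Lu=f$ shows that $\Delta_cF\in H^{-1}(D)$. Solving $\Delta_cF^\circ=\Delta_cF$ in $H^1_0(D)$ gives the decomposition. By Lemma~\ref{lem:reg} and \eqref{eq:poinc} for $D$, we have $\|Z\|_{L^2(D\setminus D_t)}^2\le Ct$. Hence $\|Z\|_{L^2(\partial D_t)}$ is bounded along a sequence $t\downarrow0$. Apply \eqref{eq:dahl} in these domains $D_t$, where $Z$ is smooth up to the boundary. Fatou's lemma then gives $Z^*\in L^2(\partial D)$, so \eqref{eq:dahl} holds in $D$. In particular $\int_D\dist(x,\partial D)|\nabla F|^2\De x<\infty$. The flow lines are nontangential, so both limits in \eqref{eq:flux} follow by dominated convergence.

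Suppose that $Z_0=0$. Then $Z=0$ by \eqref{eq:dahl}, and $F\in H^1_0(D)$. If $m=1$, this gives $\int f=-\int\operatorname{div}F=0$, a contradiction. If $m=2$, the function $V=\Delta_cu-au$ is in $H^1_0(D)$ and satisfies $\Delta_cV=f\ge0$. So $V\le0$ and $V\not\equiv0$. But $\int V\mathrm e^{\sqrt a\,x_1}\De x=0$ because $u\in H^2_0(D)$. This is again a contradiction.
\end{proof}

\subsection{The volume lost by the lattice}
Consider one of the lattices $h\Z^d$ or $h\Z^d+he_i/2$. Call a point of it \emph{active} if it is within $\ell^1$ distance $h$ of $R_h$. Let $O_h$ be the union of the cubes $x+h\square$ over the active points $x$. The signed measure
\[
\mu_h=h^{-1}(\mathbf 1_D-\mathbf 1_{O_h})\De x
\]
is supported within distance $4\sqrt d\,h$ of $\partial D$. Its image under the projection $\Phi_tz\mapsto z$ onto $\partial D$ is $\beta_h\De S$, with $|\beta_h|\le C$. The set $O_h$ need not be contained in $D$, but it is smaller on average.

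\begin{lemma}\label{lem:volume}
For every nonnegative $\psi\in L^1(\partial D)$,
\[
\liminf_{h\to0}\int_{\partial D}\psi\beta_h\De S\ge\frac1{2\sqrt d}\int_{\partial D}\psi\De S .
\]
\end{lemma}

\begin{proof}
As $|\beta_h|\le C$, we may assume that $\psi$ is continuous. Take a radial function $0\le\chi\in C_c^\infty(\R^d)$ whose integral over hyperplanes through $0$ is $1$. For a fixed large $A$ put $\chi_A=A^{1-d}\chi(\cdot/A)$ and $k_h=h^{1-d}\chi_A(\cdot/h)$. The constants below do not depend on $A$.

The function $x\mapsto\int_{\partial D}\psi(z)k_h(z-x)\De S(z)$ is bounded, and its Lipschitz constant is at most $C/(Ah)$. At almost every $x\in\partial D$ it tends to $\psi(x)$, because $\partial D$ is rectifiable. By Fubini's theorem,
\begin{equation}\label{eq:fubini}
\int_{\partial D}\psi\,(k_h*\mu_h)\De S=\int_{\partial D}\psi\beta_h\De S+O(1/A)+o(1).
\end{equation}

Let $z\in\partial D$ be a point with a tangent plane and inner unit normal $\mathbf n$. After relabeling the coordinates, $|\mathbf n_1|=\max_i|\mathbf n_i|\ge d^{-1/2}$. Use the variable $y=(x-z)/h$ in a ball $|y|\le CA$. There, for some $\epsilon_h\to0$, the domain $D$ contains $\{y\cdot\mathbf n>\epsilon_h\}$, and $\overline D$ is contained in $\{y\cdot\mathbf n\ge-\epsilon_h\}$. If $x\in R_h$, then $x\pm2he_1\in\overline D$, so $y\cdot\mathbf n\ge2|\mathbf n_1|-\epsilon_h$. Every active point therefore satisfies $y\cdot\mathbf n\ge|\mathbf n_1|-\epsilon_h$.

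Consider the sheared cell
\[
\square'=\{y:|y\cdot\mathbf n|\le|\mathbf n_1|/2,\ |y_i|\le1/2\text{ for }i\ge2\}.
\]
Like $\square$, it is centrally symmetric, has volume $1$ and bounded diameter, and tiles $\R^d$ under $\Z^d$. By Taylor's formula, the integrals of $\chi_A$ over $y+\square$ and $y+\square'$ differ by $O(A^{-1-d})$. Only $O(A^d)$ cells meet $\supp\chi_A$, so replacing all cubes by sheared cells costs $O(1/A)$. The sheared cells around the active points have disjoint interiors and lie in $\{y\cdot\mathbf n\ge|\mathbf n_1|/2-\epsilon_h\}$. Hence
\[
(k_h*\mu_h)(z)\ge\int_{\{\epsilon_h<y\cdot\mathbf n<|\mathbf n_1|/2-\epsilon_h\}}\chi_A(y)\De y-\frac CA\ge\frac1{2\sqrt d}-2\epsilon_h-\frac CA .
\]
Since $|k_h*\mu_h|\le C$, we may apply Fatou's lemma in \eqref{eq:fubini}. Letting $A\to\infty$ finishes the proof.
\end{proof}

\subsection{The layer caused by the lattice}
We bound the discrete variance from above by duality. As trial field we take $\tilde F=F\circ\Phi_{Kh}$, which is defined on $\Omega$. Let $D'$ be the $5\sqrt d\,h$-neighborhood of $D$. Then $\Phi_{Kh}(D')\subset D_{ch}$, so \eqref{eq:flux} gives
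\begin{equation}\label{eq:Ft}
\|\nabla\tilde F\|_{L^2(D')}=o(h^{-1/2}),\qquad
\|\tilde F-F\|_{L^2(D)}\le C\int_0^{Kh}\|\nabla F\|_{L^2(D_t)}\De t=o(h^{1/2}).
\end{equation}
Let $v$ be the discrete maximizer in \eqref{eq:var}, and put $U=I_hv$ and $F_h=\A_h\bar v$. We show in three steps that
\begin{equation}\label{eq:dual}
(\tilde F,F_h)-(f,U)=(\tilde F,F)-\|F\|^2+o(h).
\end{equation}

\smallskip
{\bf Step 1.} The minima in \eqref{eq:q} for $g=f$ are attained at $v$ and at $u$. By Theorem~\ref{thm:approx}(2) both are $O(h)$. Hence
\begin{equation}\label{eq:energyerr}
\|U-u\|_m^2\le Ch,\qquad\En_h(v)-\En(U)\le Ch .
\end{equation}
Let $\partial^\alpha$ be a derivative occurring in $\A$ with nonzero coefficient. Put $g_\alpha=\partial_h^\alpha\bar v$ and $\pi=\pi^{\mathbf 2-\alpha}$, so that $\partial^\alpha U=\pi*g_\alpha$. The second bound in \eqref{eq:energyerr} gives $\|g_\alpha\|^2-\|\pi*g_\alpha\|^2\le Ch$. The transform $\hat\pi$ is a product of factors $\sin t/t$, so $-\frac12\le\hat\pi\le1$ and $(1-\hat\pi)^2\le3(1-\hat\pi^2)$. It follows that $\|g_\alpha-\partial^\alpha U\|^2\le Ch$, and then $\|g_\alpha-\partial^\alpha u\|^2\le Ch$. By Lemma~\ref{lem:reg},
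\begin{equation}\label{eq:galpha}
\|g_\alpha(\cdot+y)-g_\alpha\|\le Ch^{1/2},\qquad|y|\le\sqrt d\,h .
\end{equation}

\smallskip
{\bf Step 2.} Since $\pi$ is even,
\[
(\tilde F,g_\alpha-\pi*g_\alpha)=\frac12\int\big(\tilde F(\cdot+y)-\tilde F,\ g_\alpha(\cdot+y)-g_\alpha\big)\,\pi(\mathrm dy).
\]
Only segments $[x,x+y]$ with an endpoint in $\supp g_\alpha$ contribute, and these lie in $D'$. By \eqref{eq:Ft} and \eqref{eq:galpha}, the right side is $h\cdot o(h^{-1/2})\cdot O(h^{1/2})=o(h)$. Summing over $\alpha$, we get $(\tilde F,F_h)=(\tilde F,\A U)+o(h)$.

\smallskip
{\bf Step 3.} For $V\in H^m_0(\Omega)$ put $\mathcal R(V)=(\tilde F,\A V)-(f,V)$. The function $V'=V\circ\Phi_{-Kh}$ is in $H^m_0(D)$, so $(F,\A V')=(f,V')$. The map $\Phi_{-Kh}$ differs from the identity by $O(h)$ in $C^2$. A change of variables therefore gives $|\mathcal R(V)|\le Ch\|V\|_m$. By \eqref{eq:energyerr},
\[
\mathcal R(U)=\mathcal R(u)+O(h^{3/2})=(\tilde F,F)-\|F\|^2+O(h^{3/2}).
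\]
Together with Step 2, this proves \eqref{eq:dual}.

\smallskip
We can now conclude. The $k$th component of $F_h$ is supported in one of the sets $O_h$ of the previous subsection. Call this set $O_{h,k}$, and let $\mu_{h,k}$ and $\beta_{h,k}$ be the corresponding measure and density. Then
\[
\|F_h\|^2\ge2(\tilde F,F_h)-\sum_k\int_{O_{h,k}}\tilde F_k^2=2(\tilde F,F_h)-\|\tilde F\|^2_{L^2(D)}+h\sum_k\int\tilde F_k^2\De\mu_{h,k}.
\]
Insert this and \eqref{eq:dual} into $\var(\Psi_N,f)=2(f,U)-\|F_h\|^2$. We obtain
\[
\var(\Psi_N,f)\le\|F\|^2+\|\tilde F-F\|_{L^2(D)}^2-h\sum_k\int\tilde F_k^2\De\mu_{h,k}+o(h).
\]
The first term is $\var(\Psi,f)$, and the second is $o(h)$ by \eqref{eq:Ft}.

The map $\Phi_{Kh}$ sends $\supp\mu_{h,k}$ into $D\setminus D_{Ch}$. On this layer the squared $L^2$ norms of $Z$ and $F^\circ$ are $O(h)$ and $O(h^2)$ respectively. By the second limit in \eqref{eq:flux},
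\[
\int\tilde F_k^2\De\mu_{h,k}=\int(Z_k\circ\Phi_{Kh})^2\De\mu_{h,k}+o(1)=\int_{\partial D}Z_{0,k}^2\,\beta_{h,k}\De S+o(1).
\]
Lemmas~\ref{lem:flux} and~\ref{lem:volume} now give
\[
\liminf_{N\to\infty}\frac{\var(\Psi,f)-\var(\Psi_N,f)}h\ge\frac1{2\sqrt d}\int_{\partial D}|Z_0|^2\De S>0 .
\]
This proves Theorem~\ref{thm:layer}.\qed

\end{document}
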